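\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}

\title{Convex bodies in Riemannian manifolds\\are ellipsoids up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
John's theorem says that every Euclidean convex body agrees with an ellipsoid up to a factor that depends only on the dimension.
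We ask whether this remains true for geodesically convex bodies in variable curvature, where no chart makes all geodesics straight.
The difficulty lies with thin bodies, whose width can be far smaller than the error of the Euclidean approximation.
We answer the question affirmatively for all Riemannian manifolds of bounded geometry, with no assumption on derivatives of the curvature.
The proof compares the logarithmic image of the body with its Euclidean convex hull, one length scale at a time.

Specifically, we prove the following:
\begin{itemize}
\item A \emph{Riemannian John theorem}: in normal coordinates at a suitable point, every convex body of diameter $D$ lies between two concentric homothetic ellipsoids of ratio $d^{O(d)}\max\{1,D\}$. The dependence on $D$ is optimal up to a logarithm.
\item A \emph{rounding theorem for almost convex sets} in Euclidean space, from which the Riemannian theorem follows.
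\item A \emph{ball-box theorem for convex hulls} of finitely many nearby points. This gives a quantitative answer to Berger's question about the convex hull of three points. For example, in dimension three, the hull of a triangle of size $r$ whose plane is not curvature-invariant has volume of order $r^5$.
\end{itemize}
\end{abstract}

\section{Introduction}

Ellipsoids are the basic models for convex bodies in geometry and optimization.
The reason is a theorem of John~\cite{John}: for every convex body $K\subseteq\RR^d$ there are a point $c$ and an ellipsoid $E$ centered at the origin such that
\begin{equation}\label{eq:john}
c+E\subseteq K\subseteq c+dE.
\end{equation}
The factor $d$ is the same however thin $K$ may be.
This uniformity is what makes rounding useful in high-precision algorithms~\cite{GLS}.

On a Riemannian manifold, straight lines become geodesics, and the translate $c+E$ becomes the image $\exp_c(E)$ of an ellipsoid in a tangent space.
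In this paper we show that \eqref{eq:john} survives this change, with a larger constant.

We state the main theorem and discuss earlier work in Section~\ref{intro:john}.
The Euclidean principle behind it is described in Section~\ref{intro:general}, and convex hulls of finite sets in Section~\ref{intro:hulls}.
Section~\ref{intro:outlook} explains what remains open.

\subsection{John's theorem holds in variable curvature}\label{intro:john}

Let $\MM$ be a complete Riemannian manifold of dimension $d\geq2$.
We say that $\MM$ has \emph{bounded geometry} if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least $1$.
After rescaling, this includes all closed manifolds and all Hadamard manifolds of bounded curvature.
A set $K\subseteq\MM$ is \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $\MM$ and this geodesic lies in $K$.
A \emph{convex body} is a compact convex set with nonempty interior.

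Little is known about the shape of such sets.
Cheeger and Gromoll~\cite{CG} showed that closed convex sets are topological manifolds with totally geodesic interior.
Bowditch~\cite{Bowditch} described convex hulls at large scales in pinched negative curvature.
Berger~\cite[Note~6.1.3.1]{Berger} pointed out that even the convex hull of three points is not understood.
Lytchak and Petrunin~\cite{LP} proved that in a generic manifold of dimension at least three, this hull is not closed unless the points lie on a geodesic.

The shape of convex sets also matters in optimization.
Rusciano~\cite{Rusciano} gave a nonconstructive cutting-plane method on Hadamard manifolds.
Criscitiello, Mart\'inez-Rubio and Boumal~\cite{CMB} gave an ellipsoid-like method in constant curvature and posed the general case as an open problem.
Their method uses charts in which all geodesics are straight, and by Beltrami's theorem such charts exist only in constant curvature.
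In variable curvature one faces a more basic question: do convex bodies resemble ellipsoids at all?

The Euclidean approximation does not decide this.
For a body of diameter $r$, normal coordinates straighten geodesics only up to an error of order $r^3$.
The width of the body can be $r^{100}$, or $e^{-1/r}$.
We show that the answer is nevertheless positive.

\begin{thm}\label{thm:main}
Let $K$ be a convex body in a $d$-dimensional manifold $\MM$ of bounded geometry.
There are a point $c\in K$ and an ellipsoid $E\subseteq T_c\MM$ centered at the origin such that
\[
\exp_c(E)\subseteq K\subseteq\exp_c(LE),\qquad L=C_d\max\{1,\diam K\},
\]
where $C_d=d^{O(d)}$ depends only on $d$.
\end{thm}

We know of no earlier result of this kind in variable curvature.
In the hyperbolic plane, a ratio of order $D/\log D$ can be necessary for bodies of diameter $D$ (Proposition~\ref{prop:diam}).

\subsection{Rounding almost convex sets}\label{intro:general}

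Theorem~\ref{thm:main} rests on a statement that involves no manifold.
The set $\log_cK$ is usually not convex, but its failure to be convex is controlled in the following way.

\begin{defn}\label{def:almost}
A nonempty compact set $S\subseteq\RR^d$ is \emph{$\eta$-almost convex} if
\[
\dist\big((1-t)u+th,\,S\big)\leq\eta\,t\,|h|
\qquad\text{for all }u\in S,\ h\in\conv S,\ t\in[0,1].
\]
\end{defn}

The essential feature is that the error does not depend on $u$.
One can therefore make a small correction to a long vector and incur an error proportional only to the correction.

\begin{thm}\label{thm:euclid-intro}
Let $S\subseteq\RR^d$ be $\frac12$-almost convex, and let $E$ be an ellipsoid centered at the origin with $E\subseteq\conv S\subseteq\Lambda E$.
Then $(2\Lambda+3)^{-d}E\subseteq S$.
\end{thm}

We prove a sharper form as Theorem~\ref{thm:euclid}.
To apply it, we show that $\log_cK$ is almost convex at every point $c$ of a small convex body.
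We then use Brouwer's theorem to find $c$ for which the centroid of $\conv\log_cK$ is the origin.

\subsection{Applications to convex hulls}\label{intro:hulls}

The semi-axes of the ellipsoid determine the volume and all covering numbers of a small convex body up to constants (Corollary~\ref{cor:cover}).
For the hull of a few nearby points we can compute them.

Fix a point $o$ of a smooth manifold and vectors $v_1,\dots,v_k\in T_o\MM$.
Let $K_r$ be the closed convex hull of $o,\exp_o(rv_1),\dots,\exp_o(rv_k)$.
The Taylor coefficients of the geodesic equation at $o$ generate an increasing filtration $F_1\subseteq F_2\subseteq\cdots$ of $T_o\MM$, defined in Section~\ref{sec:ballbox}.
It begins with
\[
F_1=F_2=\operatorname{span}(v_1,\dots,v_k),\qquad F_3=F_1+R(F_1,F_1)F_1,
\]
where $R$ is the curvature tensor.
Put $F_0=0$.

\begin{thm}\label{thm:hull-intro}
Suppose that $F_N=T_o\MM$ for some $N$.
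As $r\to0$, the set $K_r$ is comparable to a box with $\dim(F_n/F_{n-1})$ sides of length $r^n$ for each $n$.
In particular,
\[
\vol K_r=\Theta(r^Q),\qquad Q=\sum_n n\dim(F_n/F_{n-1}).
\]
\end{thm}

The precise statement is Theorem~\ref{thm:hull}.
It is an analogue of the ball-box theorem of sub-Riemannian geometry~\cite{NSW}, and our proof borrows the method of nilpotent approximation from that subject~\cite{Bellaiche}.

\subsection{Outlook}\label{intro:outlook}

Our constant is exponential in the dimension, whereas John's is linear.
We obtain a polynomial constant only for small bodies whose inradius is at least a fixed power of the diameter (Remark~\ref{rem:poly}).
We do not know whether a polynomial constant holds in general.
Our proof is also not an efficient algorithm, and it does not resolve the computational problem of~\cite{CMB}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard comparison estimates.
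Section~\ref{sec:euclid} proves the Euclidean theorem, and Section~\ref{sec:manifold} deduces Theorem~\ref{thm:main} from it.
Section~\ref{sec:apps} treats covering numbers, the dependence on the diameter, and convex hulls.

\section{Preliminaries}\label{sec:prelim}

All ellipsoids are full-dimensional and centered at the origin.
If $x$ and $y$ are joined by a unique minimizing geodesic, then $\log_xy\in T_x\MM$ is its initial velocity when it is parametrized by $[0,1]$.

\subsection{Euclidean rounding}

We use the following form of \eqref{eq:john}, in which the center is the centroid.

\begin{thm}[{\cite[Thm.~4.1]{KLS}}]\label{thm:kls}
If a convex body $B\subseteq\RR^d$ has centroid $0$, then a multiple $E$ of its inertia ellipsoid satisfies $E\subseteq B\subseteq dE$.
\end{thm}

\subsection{Comparison estimates}

Let $\MM$ have bounded geometry.
Balls of radius less than $1/2$ are convex.
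The following facts are standard (see \cite{Karcher} and \cite[Ch.~6]{BK}).
They hold for $\rho$ below an absolute constant, and their implied constants are absolute.
\begin{enumerate}
\item[(G1)] For $|u|\leq\rho$, the differential of $\exp_x$ at $u$ differs by $O(\rho^2)$ in operator norm from parallel transport along $t\mapsto\exp_x(tu)$.
\item[(G2)] Parallel transport around a geodesic triangle with sides at most $\rho$ differs from the identity by $O(\rho^2)$.
\item[(G3)] At distance at most $\rho$ from $p$, the field $x\mapsto\log_xp$ has covariant derivative $-\Hess\frac12\dist(\cdot,p)^2=-I+O(\rho^2)$.
\end{enumerate}

\begin{lem}\label{lem:chart}
There are absolute constants $r_0,C_0>0$ with the following property.
Let $r\leq r_0$ and $\dist(c,y)\leq r$, and put $\varepsilon=C_0r^2$ and $a=\log_cy$.
Let $P$ be parallel transport from $y$ to $c$, and define $G=P\circ\log_y\circ\exp_c$.
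Then for all $u,u'\in T_c\MM$ of norm at most $r$,
\begin{align}
|G(u)-G(u')-(u-u')|&\leq\varepsilon|u-u'|,\label{eq:lip}\\
|G(u)-(u-a)|&\leq\varepsilon|a|.\label{eq:base}
\end{align}
\end{lem}
\begin{proof}
Let $p=\exp_cu$.
By (G1), the differential of $G$ at $u$ is within $O(r^2)$ of parallel transport around the triangle $c,p,y$.
By (G2), it is therefore $I+O(r^2)$.
Integrating along the segment from $u'$ to $u$ gives \eqref{eq:lip}.

The field $x\mapsto\log_xp$ has the value $u$ at $c$, and its value at $y$ is transported by $P$ to $G(u)$.
Integrating (G3) along the geodesic from $c$ to $y$ gives \eqref{eq:base}.
\end{proof}

We decrease $r_0$ so that $r_0\leq1/10$ and $24C_0r_0\leq1$, and so that $\exp_x$ is $2$-bi-Lipschitz on the ball of radius $2r_0$.
We also require the Hessian in (G3) to be positive definite for $\rho\leq3r_0$.

Let $K$ be compact and convex with $\diam K\leq r_0$, and let $q$ be within $2r_0$ of a point of $K$.
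Then $\dist(q,\cdot)^2$ is strictly convex on $K$.
Hence $q$ has a unique nearest point $\Pi(q)\in K$, which depends continuously on $q$.
The first variation formula gives
\begin{equation}\label{eq:normal}
\langle\log_yq,\log_yp\rangle\leq0\qquad\text{for }y=\Pi(q)\text{ and all }p\in K.
\end{equation}

\section{A rounding theorem for almost convex sets}\label{sec:euclid}

Let $E\subseteq\RR^d$ be an ellipsoid with semi-axes $w_1\geq\dots\geq w_d$, and let $0<\eta\leq1/2$.
Divide the axes into consecutive blocks so that, within each block, the ratio of the longest to the shortest semi-axis is at most $1/(2\eta)$.
Let $m(E,\eta)$ be the least possible number of blocks.
Singleton blocks are allowed, so $m(E,\eta)\leq d$.

\begin{thm}[Detailed version of Theorem~\ref{thm:euclid-intro}]\label{thm:euclid}
Let $0<\eta\leq1/2$.
Let $S\subseteq\RR^d$ be $\eta$-almost convex, and suppose that $E\subseteq\conv S\subseteq\Lambda E$.
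Then
\[
(2\Lambda+3)^{-m(E,\eta)}E\subseteq S.
\]
\end{thm}

We fix some notation for the proof.
Let $m=m(E,\eta)$.
Let $U_k$ be the span of the axes in the $k$-th block, and let $\rho_k$ be the longest semi-axis in that block.
Put $V_k=U_1\oplus\dots\oplus U_k$, let $P_k$ be the orthogonal projection onto $V_k$, and define the symmetric convex set
\[
H_k=\{h\in E\cap V_k:\ |h|\leq\rho_k\}.
\]
All semi-axes in the first $k$ blocks are at least $2\eta\rho_k$, and $2\eta\leq1$.
Hence
\begin{equation}\label{eq:H}
\{h\in V_k:\ |h|\leq\eta\rho_k\}\subseteq\tfrac12H_k,
\qquad E\cap U_k\subseteq H_k.
\end{equation}

The first step removes the error in Definition~\ref{def:almost} after projecting to $V_k$.
It uses the iteration familiar from open mapping theorems~\cite{Graves}.

\begin{lem}\label{lem:cone}
If $a\in P_kS$, $h\in\frac12H_k$ and $s\in[0,1]$, then $(1-s)a+sh\in P_kS$.
\end{lem}
\begin{proof}
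Let $x=(1-s)a+sh$, where we may assume $s>0$.
Put $t=s/(2-s)\in(0,1]$, so that
\[
(1-s/2)\,t=s/2,\qquad(1-s/2)(1-t)=1-s.
\]
The vector $2h$ lies in $H_k\subseteq\conv S$ and has norm at most $\rho_k$.
Apply almost convexity to $2h$ and a preimage of $a$ in $S$, and project to $V_k$.
This gives a point $a'\in P_kS$ of the form
\[
a'=(1-t)a+2th-th',\qquad h'\in V_k,\quad|h'|\leq\eta\rho_k.
\]
By \eqref{eq:H}, $h'\in\frac12H_k$.
Moreover,
\[
(1-s/2)a'+(s/2)h'=(1-s)a+sh=x.
\]
Thus $x$ has a representation of the same kind with $s$ replaced by $s/2$.
Iterating, we find that $x$ is a limit of points of the compact set $P_kS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Put $\lambda=1/(2\Lambda+3)$.
We prove by induction on $k$ that
\begin{equation}\label{eq:induction}
\lambda^k(E\cap V_k)\subseteq P_kS.
\end{equation}
The case $k=0$ is trivial, and the case $k=m$ is the theorem.

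Let $x\in\lambda^k(E\cap V_k)$, and write $x=x'+x''$ with $x'\in V_{k-1}$ and $x''\in U_k$.
Projections onto spans of axes map $E$ into itself.
Hence $x'/\lambda\in\lambda^{k-1}(E\cap V_{k-1})$, and $x''\in\lambda H_k$ by \eqref{eq:H}.

By induction there is $u\in S$ with $P_{k-1}u=x'/\lambda$.
Write $a=P_ku=x'/\lambda+u''$ with $u''\in U_k$.
Since $u\in\Lambda E$, we have $u''\in\Lambda H_k$.
Therefore
\[
x-\lambda a=x''-\lambda u''\in\lambda(\Lambda+1)H_k=(1-\lambda)\cdot\tfrac12H_k.
\]
Lemma~\ref{lem:cone} with $s=1-\lambda$ gives $x\in P_kS$, which proves \eqref{eq:induction}.
\end{proof}

\section{A rounding theorem for geodesically convex bodies}\label{sec:manifold}

Throughout this section $\MM$ has bounded geometry.
We first treat bodies of diameter at most $r_0$.

\begin{prop}\label{prop:almost}
Let $K$ be compact and convex with $\diam K\leq r\leq r_0$.
For every $c\in K$, the set $S=\log_cK$ is $\eta$-almost convex with $\eta=12C_0r^2$.
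\end{prop}
\begin{proof}
Let $\varepsilon=C_0r^2$, so that $\varepsilon\leq1/24$.
All vectors in $\conv S$ have norm at most $r$.

\emph{Step 1: for each $h\in\conv S$ there is $v\in S$ with $|v|\leq2|h|$ and $|v-h|\leq6\varepsilon|h|$.}
Let $y=\Pi(\exp_ch)$ and $v=\log_cy$.
Since $c\in K$, the point $y$ is within $|h|$ of $\exp_ch$, and so $|v|\leq2|h|$.
Let $G$ be the map of Lemma~\ref{lem:chart} for $c$ and $y$, and put $n=G(h)$.
By \eqref{eq:normal}, $\langle n,G(u)\rangle\leq0$ for all $u\in S$.
By \eqref{eq:base}, this implies
\[
\langle n,u-v\rangle\leq\varepsilon|v||n|\qquad(u\in S).
\]
This inequality is affine in $u$, so it also holds for $u=h$.
Applying \eqref{eq:base} to $h$ gives $|n-(h-v)|\leq\varepsilon|v|$.
Together these yield $|n|^2\leq2\varepsilon|v||n|$.
Hence $|h-v|\leq|n|+\varepsilon|v|\leq3\varepsilon|v|\leq6\varepsilon|h|$.

\emph{Step 2: for $u,v\in S$ and $t\in[0,1]$ there is $z\in S$ with $|z-(1-t)u-tv|\leq3\varepsilon t|v|$.}
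Now let $G$ be the map of Lemma~\ref{lem:chart} for $c$ and $y=\exp_cu$.
Let $\exp_cz$ be the point at time $t$ on the geodesic from $y$ to $\exp_cv$.
Then $z\in S$ by convexity, and $G(z)=tG(v)$.
The point at time $t$ on the geodesic from $y$ to $c$ is $\exp_c((1-t)u)$, so $G((1-t)u)=tG(0)$.
Thus
\[
G(z)-G((1-t)u)=t\,(G(v)-G(0)).
\]
Put $b=z-(1-t)u$ and apply \eqref{eq:lip} to both sides.
We obtain $|b-tv|\leq\varepsilon|b|+\varepsilon t|v|$.
It follows that $|b|\leq2t|v|$, and then that $|b-tv|\leq3\varepsilon t|v|$.

Finally, given $u\in S$ and $h\in\conv S$, choose $v$ by Step~1 and $z$ by Step~2.
Then
\[
|z-(1-t)u-th|\leq3\varepsilon t|v|+t|v-h|\leq12\varepsilon t|h|.\qedhere
\]
\end{proof}

It remains to choose the center.
Write $B_c=\conv\log_cK$.

\begin{prop}\label{prop:center}
If $K$ is a convex body with $\diam K\leq r_0$, then $B_c$ has centroid $0$ for some $c\in K$.
\end{prop}
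\begin{proof}
Fix $o\in K$, and let $\mathcal D$ be the closed ball of radius $2r_0$ around $o$.
It is homeomorphic to a Euclidean ball.
In a trivialization of the tangent bundle over $\mathcal D$, the convex body $B_c$ depends continuously on $c\in K$ in the Hausdorff metric.
Its centroid $b(c)$ is therefore continuous, and $|b(c)|\leq r_0$.
Consider the continuous map
\[
\mathcal D\to K\subseteq\mathcal D,\qquad x\mapsto\Pi\big(\exp_{\Pi(x)}b(\Pi(x))\big).
\]
By Brouwer's theorem it has a fixed point $c$.
This point lies in $K$, so $c=\Pi(\exp_cb(c))$.
By \eqref{eq:normal}, $\langle b(c),u\rangle\leq0$ for all $u\in\log_cK$, and hence for all $u\in B_c$.
Taking $u=b(c)$ gives $b(c)=0$.
\end{proof}

\begin{thm}[Detailed version of Theorem~\ref{thm:main} for small bodies]\label{thm:small}
Let $K$ be a convex body with $\diam K\leq r\leq r_0$, and put $\eta=12C_0r^2$.
There are $c\in K$ and an ellipsoid $E\subseteq T_c\MM$ such that
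\[
(2d+3)^{-m}E\subseteq\log_cK\subseteq dE,\qquad m=m(E,\eta)\leq d.
\]
\end{thm}
\begin{proof}
Choose $c$ by Proposition~\ref{prop:center}.
Theorem~\ref{thm:kls} gives an ellipsoid with $E\subseteq B_c\subseteq dE$.
Our choice of $r_0$ ensures $2\eta\leq r<1$.
By Proposition~\ref{prop:almost}, Theorem~\ref{thm:euclid} applies to $S=\log_cK$ with $\Lambda=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $o$ be an interior point of $K$, and let $K'$ be the intersection of $K$ with the closed ball of radius $r_0/2$ around $o$.
This is a convex body of diameter at most $r_0$.
By Theorem~\ref{thm:small}, after rescaling the ellipsoid, there are $c$ and $E$ with
\[
E\subseteq\log_cK'\subseteq L_0E,\qquad L_0=d(2d+3)^d.
\]
In particular, $\exp_c(E)\subseteq K$.

Let $u=\log_co$.
Since $E$ is symmetric, $-u/L_0\in E$.
So $K'$ contains the point $\exp_c(-u/L_0)$, which is at distance $(1+1/L_0)|u|$ from $o$.
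Consequently,
\[
|u|\leq\frac{r_0}{2}-\tau,\qquad\text{where }\tau=\frac{r_0}{2(L_0+1)}.
\]
Every point of $K$ within $\tau$ of $c$ therefore belongs to $K'$.

Let $p\in K$ and $s=\tau/\max\{1,\diam K\}$.
By convexity, $\exp_c(s\log_cp)$ is such a point.
Hence $\log_cp\in(L_0/s)E$.
This proves the theorem with $C_d=2L_0(L_0+1)/r_0$.
\end{proof}

\begin{rem}\label{rem:poly}
In Theorem~\ref{thm:small}, suppose that $r\leq1/d$ and that $K$ contains a ball of radius $r^A$.
Then $dE$ contains a ball of radius $r^A/2$, so $w_d\geq r^A/(2d)$, while $w_1\leq r$.
Thus $w_1/w_d\leq2r^{-A}$.
Forming the blocks greedily and using $2\eta\leq r$ gives $m\leq A+2$.
The ratio of the two ellipsoids is then at most $d(2d+3)^{A+2}$.
\end{rem}

\section{Applications and connections}\label{sec:apps}

\subsection{Volume and covering numbers}

Let $N(K,\rho)$ be the least number of balls of radius $\rho$ that cover $K$.

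\begin{cor}\label{cor:cover}
Let $K$ be as in Theorem~\ref{thm:small}, and let $w_1\geq\dots\geq w_d$ be the semi-axes of $E$.
Up to factors depending only on $d$,
\[
\vol K\asymp\prod_{j=1}^dw_j,
\qquad
N(K,\rho)\asymp\prod_{j=1}^d\Big(1+\frac{w_j}{\rho}\Big)\quad\text{for all }\rho>0.
\]
\end{cor}
\begin{proof}
Both formulas hold for the two ellipsoids in Theorem~\ref{thm:small}, and $\exp_c$ is $2$-bi-Lipschitz on $\log_cK$.
\end{proof}

\subsection{Dependence on the diameter}

\begin{prop}\label{prop:diam}
Let $K$ be the closed $1$-neighborhood of a geodesic segment $\sigma$ of length $D\geq2$ in the hyperbolic plane.
If $\exp_c(E)\subseteq K\subseteq\exp_c(LE)$, then $L=\Omega(D/\log D)$.
\end{prop}
\begin{proof}
The body $K$ contains a unit ball whose center is within distance $1$ of $c$.
Hence $\log_cK$ contains a disc of some absolute radius $\beta\in(0,1]$.
Since $E$ is convex and symmetric, it contains the disc of radius $\beta/L$ around the origin.
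It also contains a vector of length $D/(2L)$.
So it contains the disc of radius $\beta/(2L)$ around a vector of length $a=D/(4L)$.

If $a<3$ we are done.
Otherwise, this disc contains an arc of the circle of radius $a$ with angle $\theta=\beta/(2La)$.
The image of the arc under $\exp_c$ is a connected subset of $K$ at distance $a$ from $c$.
Its projection to $\sigma$ lies at distance between $a-2$ and $a+2$ from the projection of $c$, and by connectedness on one side of it.
The image therefore has diameter at most $6$.

The distance $\ell$ between its endpoints satisfies $\sinh(\ell/2)=\sinh(a)\sin(\theta/2)$.
Hence $\sinh(a)/a=O(L)$, so $a=O(\log(2L))$.
This gives $D=O(L\log(2L))$, which implies the claim.
\end{proof}

\subsection{The convex hull of finitely many points}\label{sec:ballbox}

Let $\MM$ be smooth, and fix $o\in\MM$ and $v_1,\dots,v_k\in T_o\MM$.
In normal coordinates at $o$, write the geodesic equation as $\ddot x=\Gamma(x)(\dot x,\dot x)$, with Taylor expansion
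\[
\Gamma(x)(y,y)\sim\sum_{j\geq1}\Gamma_j(x,\dots,x;y,y).
\]
Here $\Gamma_j$ is multilinear, and symmetric in its first $j$ arguments and in its last two.
The leading term $\Gamma_1(x;y,y)$ is a nonzero constant multiple of $R(x,y)y$.

Let $F_1$ be the span of the $v_i$.
For $n\geq2$, let $F_n$ be spanned by $F_{n-1}$ and all vectors
\[
\Gamma_j(u_1,\dots,u_j;u_{j+1},u_{j+2}),\qquad u_l\in F_{i_l},\quad i_l\geq1,\quad i_1+\dots+i_{j+2}\leq n.
\]
Let $W_n$ be the orthogonal complement of $F_{n-1}$ in $F_n$.
When $F_N=T_o\MM$, let $\delta_r$ be the linear map that acts on each $W_n$ as multiplication by $r^n$.
Recall that $K_r$ is the closed convex hull of $o$ and the points $\exp_o(rv_i)$.

\begin{thm}[Detailed version of Theorem~\ref{thm:hull-intro}]\label{thm:hull}
Suppose that $F_N=T_o\MM$.
There are Euclidean balls $B_-,B_+\subseteq T_o\MM$ of positive radius, independent of $r$, such that for all sufficiently small $r>0$,
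\[
\delta_rB_-\subseteq\log_oK_r\subseteq\delta_rB_+.
\]
\end{thm}
\begin{proof}
We use the coordinates $x\mapsto\exp_o(\delta_rx)$.
In them the given points are $0,v_1,\dots,v_k$, and the geodesic equation has coefficients
\[
\Gamma^r(x)(y,y)=\delta_r^{-1}\,\Gamma(\delta_rx)(\delta_ry,\delta_ry).
\]
By Taylor's theorem and the definition of the filtration, $\Gamma^r$ converges as $r\to0$ to a polynomial map $\Gamma^0$, locally uniformly with all derivatives.
For $u_l\in W_{i_l}$, the multilinear term $\Gamma_j^0(u_1,\dots;u_{j+1},u_{j+2})$ is the $W_n$-component of the corresponding value of $\Gamma_j$, where $n=\sum_li_l$.
This has two consequences:
\begin{enumerate}
\item[(a)] The $W_n$-component $\Gamma^0(x)(y,y)_n$ depends only on the components of $x$ and $y$ in $W_1,\dots,W_{n-1}$.
\item[(b)] A linear subspace that contains $W_1$ and is closed under every $\Gamma_j^0$ is the whole space.
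\end{enumerate}

\emph{The outer inclusion.}
Let $f(x)=\sum_n\alpha_n|x_n|^2$ and $\Omega=\{f\leq1\}$, with coefficients $\alpha_n>0$ chosen successively.
Choose $\alpha_1$ so that $f(v_i)<1$ for all $i$.
By (a), there is a constant $A_n$, depending only on $\alpha_1,\dots,\alpha_{n-1}$, such that
\[
|\Gamma^0(x)(y,y)_n|\leq A_nf(y)\qquad(x\in\Omega).
\]
Choose $\alpha_n$ with $\sqrt{\alpha_n}\,A_n\leq1/(2N)$.
On $\Omega$ we have $\alpha_n|x_n|\leq\sqrt{\alpha_n}$.
So along a $\Gamma^0$-geodesic through $x\in\Omega$ with velocity $y$,
\[
f''=2f(y)+2\sum_n\alpha_n\langle x_n,\Gamma^0(x)(y,y)_n\rangle\geq f(y).
\]
By compactness, the Hessian of $f$ on $\Omega$ is also positive definite for $\Gamma^r$ when $r$ is small.

Consider the pairs of interior points of $\Omega$ whose minimizing geodesic lies in $\Omega$.
This set of pairs is nonempty and relatively closed.
It is also open, because $f$ is convex along such a geodesic and so stays below $1$.
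By connectedness it contains every pair of interior points.
Passing to limits shows that $\Omega$ is geodesically convex, and hence it contains $K_r$.

\emph{The inner inclusion.}
By (a), the equation $\ddot x=\Gamma^0(x)(\dot x,\dot x)$ can be integrated one component at a time.
Any two points $p,q$ are therefore joined by a unique solution $\gamma(p,q,t)$, which is polynomial in $(p,q,t)$.
The map from initial velocity to endpoint has unipotent differential.
By the implicit function theorem, the $\Gamma^r$-geodesics $\gamma^r(p,q,t)$ converge to $\gamma$ locally in $C^1$.
For small $r$ they represent short geodesics of $\MM$, which are minimizing.

Define polynomial maps on cubes by iterated interpolation:
\begin{align*}
\Phi_0(t_1,\dots,t_k)&=\gamma(\cdots\gamma(\gamma(0,v_1,t_1),v_2,t_2)\cdots,v_k,t_k),\\
\Phi_{l+1}(s,s',t)&=\gamma(\Phi_l(s),\Phi_l(s'),t).
\end{align*}
The Zariski closures of their images form an increasing chain of irreducible varieties.
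The chain stabilizes at a variety $Y$, which contains $0$ and the $v_i$ and satisfies $\gamma(Y,Y,\RR)\subseteq Y$.

We claim that $Y$ is the whole space.
Lines through the origin are geodesics in normal coordinates, so $\gamma(0,y,t)=ty$ and $Y$ is a cone.
For $y,y'\in Y$ we have
\[
y+y'=\lim_{s\to0}\frac2s\,\gamma(sy,sy',\tfrac12)\in Y,
\]
so $Y$ is a linear subspace.
For $x,y\in Y$, the curve $\gamma(x,x+sy,\cdot)$ lies in $Y$.
Its initial acceleration is $s^2\Gamma^0(x)(y,y)+O(s^3)$, and so $\Gamma^0(x)(y,y)\in Y$.
Separating degrees and polarizing shows that $Y$ is closed under every $\Gamma_j^0$.
The claim now follows from (b).

Consequently some $\Phi_l$ has Zariski dense image, and its differential has rank $d$ at an interior point of the cube.
Replace $\gamma$ by $\gamma^r$ in the definition of $\Phi_l$.
The resulting maps take values in $K_r$ and converge to $\Phi_l$ in $C^1$.
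By the inverse function theorem, their images contain a fixed ball $B_-$ for all small $r$.
\end{proof}

The volume formula in Theorem~\ref{thm:hull-intro} follows because $\det\delta_r=r^Q$.
For three points it specializes as follows.

\begin{cor}
Let $v_1,v_2\in T_o\MM$ be linearly independent.
Suppose that $v_1$, $v_2$, $R(v_1,v_2)v_1$ and $R(v_1,v_2)v_2$ span $T_o\MM$.
Then the closed convex hull of $o$, $\exp_o(rv_1)$ and $\exp_o(rv_2)$ has volume $\Theta(r^5)$ if $d=3$, and $\Theta(r^8)$ if $d=4$.
\end{cor}
\begin{proof}
Here $\dim F_1=\dim F_2=2$ and $F_3=T_o\MM$, so $Q=2+3(d-2)$.
\end{proof}

\end{document}
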